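# Worst-Case Robust Beamforming and Power Splitting for MISO Downlinks: Every Local Optimum Is Global

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider power minimization in the multiuser multiple-input single-output (MISO) downlink when each channel is only known to lie in an ellipsoid and each signal-to-interference-plus-noise ratio (SINR) target must hold in the worst case. Whether this non-convex problem can be solved globally and efficiently is a long-standing question. First, we prove that every Karush–Kuhn–Tucker (KKT) point and every local minimum is globally optimal, for arbitrary channels, ellipsoids and targets. Next, we show that the optimum is reached to relative accuracy $\varepsilon$ by a number of semidefinite programs (SDPs) polynomial in the number of users, in $1/\varepsilon$, and in the logarithm of the data range. Both results extend to simultaneous wireless information and power transfer (SWIPT) with power splitting (PS), provided that an energy signal known to the receivers may be sent. Without that signal, the SWIPT problem is NP-hard. Finally, for spherical errors, we determine exactly which SINR targets make semidefinite relaxation (SDR) tight on all instances. For all other targets its gap is unbounded.

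## I. Introduction

With perfect channel state information (CSI), SINR-constrained downlink beamforming can be solved by convex optimization [1]. Shi, Liu, Xu and Zhang [2] showed that this survives the addition of PS receivers and harvested power constraints, by proving that the SDR of their joint beamforming and power splitting (JBPS) problem is tight.

Much less is known under imperfect CSI, even without energy harvesting. Shenouda and Davidson [3] noted in 2007 that the worst-case robust problem is not known to be tractable, and later work has mainly followed two routes. The first uses conservative convex restrictions [3]–[5]. In particular, Huang, Palomar and Zhang [5] gave a restriction based on Lorentz-positive maps and recorded the convexity of the true problem as unknown.

The second route is SDR [6]. It has been proved tight for small errors [7], under a uniqueness hypothesis [8], and under an explicit condition of Ma, Pan, So and Chang [9], which requires linearly independent channels and errors that are small relative to their separation. Higher-rank solutions do occur [9], and then SDR gives only a lower bound. Robust JBPS has been treated by SDR with the same limitation [10].

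In this paper, we prove that the robust problem has no spurious KKT points, whether or not SDR is tight. We deduce that it has a unique solution up to phases and is equivalent to a convex problem. We then give two globally convergent algorithms with explicit iteration bounds. We also locate the exact SINR threshold for the tightness of SDR, and show that the model of [2] becomes NP-hard as soon as one channel is uncertain.

The difficulty in the robust problem concerns phases. With a known channel, a beamformer can be rotated to make its received amplitude real, which makes the SINR constraint convex. With an uncertain channel there may be many worst cases, and one rotation cannot align them all. We show that a single rotation per user nevertheless suffices. The proof combines the S-lemma with the Fuchs–van de Graaf inequality [11] from quantum information theory. The algorithms are inner approximation methods in the sense of Marks and Wright [12], and our contribution there is the global guarantee.

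Section II formulates the problem. Section III proves global optimality, and Section IV gives the algorithms. Sections V and VI treat SDR and the role of the energy signal, and Section VII concludes.

*Notations:* $\|\cdot\|$ is the Euclidean or Frobenius norm, $\|\cdot\|_1$ is the trace norm, and $e_0,e_1,\ldots$ are the standard unit vectors. For $M\succeq0$, we write $\langle A,B\rangle_M={\rm Tr}(A^HMB)$ and $\|A\|_M^2=\langle A,A\rangle_M$.

## II. System Model and Problem Formulation

A base station with $N$ antennas serves $K$ single-antenna users with beamformers $V=[v_1,\ldots,v_K]$. The channel of user $k$ lies in
$$\mathcal H_k=\{\hat h_k+E_ku:\ u\in\mathbb C^N,\ \|u\|\le1\},$$
where $E_k\in\mathbb C^{N\times N}$ is arbitrary and may be singular.

As in [2], user $k$ directs a fraction $\rho_k$ of its received power to decoding and harvests the rest with efficiency $\zeta_k\in(0,1]$. Its antenna and decoder noise powers are $\sigma_k^2\ge0$ and $\delta_k^2>0$. As in [13], the base station may add an energy signal that the users know and remove before decoding. The total transmit covariance is therefore any $S\succeq VV^H$.

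Given SINR targets $\gamma_k>0$ and harvested power targets $Q_k\ge0$, the robust JBPS problem is
$$
\begin{aligned}
\min_{V,S,\rho}\quad&{\rm Tr}(S)\\
{\rm s.t.}\quad&|h^Hv_k|^2\ge\gamma_k\Big(\sum_{j\ne k}|h^Hv_j|^2+\sigma_k^2+\delta_k^2/\rho_k\Big),&&\forall h\in\mathcal H_k,\ \forall k,\\
&\zeta_k(1-\rho_k)(h^HSh+\sigma_k^2)\ge Q_k,&&\forall h\in\mathcal H_k,\ \forall k,\\
&S\succeq VV^H,\qquad 0<\rho_k\le1,&&\forall k.
\end{aligned}\tag{1}
$$
Let $n_k=\sigma_k^2+\delta_k^2$. When all $Q_k=0$, this reduces to the classical robust beamforming problem
$$
\min_V\ \|V\|^2\quad{\rm s.t.}\quad|h^Hv_k|^2\ge\gamma_k\Big(\sum_{j\ne k}|h^Hv_j|^2+n_k\Big),\quad\forall h\in\mathcal H_k,\ \forall k.\tag{2}
$$

We treat both as instances of the following problem in $y=(V,\eta,\chi)$, where $\eta\in\mathbb R^K$ and $\chi$ collects any further variables:
$$
\min_{y\in\mathcal C}\ F(y)\quad{\rm s.t.}\quad|h^Hv_k|^2\ge\gamma_k\Big(\sum_{j\ne k}|h^Hv_j|^2+\eta_k^2\Big),\quad\forall h\in\mathcal H_k,\ \forall k.\tag{3}
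$$
We make two assumptions.

- **(A1)** The set $\mathcal C$ is convex, $\eta_k>0$ on $\mathcal C$, and $F$ is convex and differentiable. Both $\mathcal C$ and $F$ are unchanged by a phase rotation of any $v_k$.
- **(A2)** If $(V,\eta,\chi)\in\mathcal C$, then $\mathcal C$ contains some $(2V,\eta',\chi')$ with $\eta_k'<2\eta_k$ for all $k$.

For (2), fix $\eta_k=\sqrt{n_k}$. For (1), take $\chi=(S,\rho)$ and define $\mathcal C$ by the last two lines of (1) and $\eta_k\ge(\sigma_k^2+\delta_k^2/\rho_k)^{1/2}$. This set is convex, and (A2) holds with $\eta'=\eta$ and $\chi'=(4S,\rho)$.

## III. When Is a Local Solution Optimal?

Let $T_k=[\hat h_k,E_k]^H$, $J={\rm diag}(1,-I_N)$, and $\mathcal X=\{(1,u^T)^T:\|u\|\le1\}$. Define the following linear functions of $y$:
$$w_k=T_kv_k/\sqrt{\gamma_k},\qquad U_k=\big[\,T_kv_j\ (j\ne k),\ \ \eta_ke_0\,\big].$$
Call a pair $(w,U)$ *admissible* if some column of $U$ is a positive multiple of $e_0$ and
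$$\|U^Hx\|^2\le|w^Hx|^2,\qquad\forall x\in\mathcal X.\tag{4}$$
The $k$-th SINR constraint says exactly that $(w_k,U_k)$ is admissible.

A feasible $y$ is a *KKT point* if there are finitely many multipliers $\lambda_{ki}\ge0$, attached to points $x_{ki}\in\mathcal X$ at which constraint $k$ is tight, such that the Lagrangian has a nonnegative derivative from $y$ toward every $y'\in\mathcal C$. Put $M_k=\sum_i\lambda_{ki}x_{ki}x_{ki}^H$. Since $\|U_k\|_{M_k}=\|w_k\|_{M_k}$, the condition reads
$$\nabla F(y)\cdot(y'-y)\ge2\sum_k{\rm Re}\big(\langle w_k',w_k\rangle_{M_k}-\langle U_k',U_k\rangle_{M_k}\big),\qquad\forall y'\in\mathcal C.\tag{5}$$
The following lemma controls the right-hand side.

**Lemma 3.1.** Let $(w,U)$ and $(w',U')$ be admissible pairs of the same size. Let $M=\sum_i\lambda_ix_ix_i^H$, where $\lambda_i\ge0$ and $(w,U)$ satisfies (4) with equality at each $x_i\in\mathcal X$. Then
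$$|\langle U',U\rangle_M|\le|\langle w',w\rangle_M|.\tag{6}$$

*Proof:* See Appendix A.

Applying Cauchy–Schwarz at each $x_i$ would give only the bound $\sum_i\lambda_i|w'^Hx_ix_i^Hw|$. In (6) the modulus stands outside the sum. Thus, when the signal terms of different worst-case channels cancel, the interference terms are forced to be correspondingly small.

We also need a convex restriction around a feasible point $\bar y$ with beamformers $\ell_k$. Put $l_k=T_k\ell_k/\sqrt{\gamma_k}$, introduce variables $s_k>0$, and require
$$\frac{\|U_k^Hx\|^2}{s_k}+s_k|l_k^Hx|^2\le2{\rm Re}(x^Hw_kl_k^Hx),\qquad\forall x\in\mathcal X,\ \forall k.\tag{7}$$
This constraint is convex in $(y,s)$ and holds at $(\bar y,\mathbf 1)$. It implies (4), since multiplying by $s_k$ turns it into
$$\|U_k^Hx\|^2+|(w_k-s_kl_k)^Hx|^2\le|w_k^Hx|^2.\tag{8}$$

**Lemma 3.2.** Let $G$ be convex and differentiable, and let $(y,s)$ minimize $G(y)$ over $y\in\mathcal C$ subject to (7). There are matrices $M_k$, each a finite nonnegative combination of $xx^H$ over points where constraint $k$ of (7) is tight, such that
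$$\nabla G(y)\cdot(y'-y)\ge2\sum_k{\rm Re}\big(s_k\langle w_k',l_k\rangle_{M_k}-\langle U_k',U_k\rangle_{M_k}\big),\qquad\forall y'\in\mathcal C,\tag{9}$$
$$s_k{\rm Re}\langle w_k,l_k\rangle_{M_k}=s_k^2\|l_k\|_{M_k}^2=\|U_k\|_{M_k}^2.\tag{10}$$
Moreover, (6) holds with $(w,U,M)=(w_k,U_k,M_k)$ for every admissible $(w',U')$ of the same size.

*Proof:* See Appendix B.

We can now state the main result.

**Theorem 3.1.** For problem (3), and in particular for problems (1) and (2):

1. Every KKT point is globally optimal.
2. Every local minimum is a KKT point, and hence is globally optimal.

Furthermore, if problem (2) is feasible:

3. Its optimal beamformers are unique up to the phase of each $v_k$.
4. The set $\mathcal W=\{(W_1,\ldots,W_K): W_k\succeq v_kv_k^H\ \forall k,\text{ for some feasible }V\}$ is closed and convex. Thus (2) is equivalent to the convex problem of minimizing $\sum_k{\rm Tr}(W_k)$ over $\mathcal W$.

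*Proof:* See Appendix C.

**Remark 3.1.** Part 1 uses only (A1), so it also holds with per-antenna power limits or interference limits. Parts 1 and 2 cover multicell beamforming with a separate error ellipsoid on each link [14]. For this case, include the worst-case intercell interference in the convex lower bound on $\eta_k$.

## IV. Optimal Solution

By the S-lemma and a Schur complement, (7) is equivalent to the existence of $t_k\ge0$ with
$$\begin{bmatrix}w_kl_k^H+l_kw_k^H-s_kl_kl_k^H-t_kJ&U_k\\U_k^H&s_kI\end{bmatrix}\succeq0,\qquad\forall k.$$
The constraints defining $\mathcal C$ for (1) are also semidefinite representable. Each step below is therefore an SDP of size polynomial in $N$ and $K$. We measure complexity by the number of these SDPs, each solved exactly. Their minima are attained, since the sublevel sets in $(y,s)$ are compact.

Throughout, $P^\star$ is the optimal power, with $P^\star=\infty$ for an infeasible problem, and $P_0$ is the power of the starting point.

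### A. Linear Convergence

> **Algorithm 1: Problem (2)**
> 1. Start from feasible beamformers $\ell_1,\ldots,\ell_K$.
> 2. Minimize $\|V\|^2$ subject to (7).
> 3. Set $\ell_k=v_k$ for all $k$ and return to step 2.

**Proposition 4.1.** Let $\kappa=P_0\max_k\max_{h\in\mathcal H_k}\|h\|^2/(\gamma_kn_k)$. All iterates of Algorithm 1 are feasible, and the power $P_i$ after $i$ steps satisfies
$$P_i-P^\star\le\big(1-(1+\kappa)^{-2}\big)^i(P_0-P^\star).$$

*Proof:* See Appendix D.

### B. A Polynomial Iteration Bound

The constant $\kappa$ can be very large near the boundary of feasibility. The second algorithm depends only logarithmically on the data.

Fix $0<\varepsilon\le1/100$ and work with the targets $\tilde\gamma_k=(1-6\varepsilon)^2\gamma_k$. Let $P(y)$ be the transmit power, and define
$$D_k=\hat h_k\hat h_k^H-E_kE_k^H,\qquad q_k(v)=v^HD_kv,\qquad\Phi(y)=\frac K\varepsilon\ln P(y)-\sum_k\ln q_k(v_k).$$
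Relative to the current beamformers $\ell_k$, put
$$a_k=\frac{\ell_k^HD_k(v_k-\ell_k)}{q_k(\ell_k)},\qquad d_k^2=2|a_k|^2-\frac{q_k(v_k-\ell_k)}{q_k(\ell_k)}.$$
Appendix E shows that $q_k(\ell_k)>0$ and that $d_k$ is a Euclidean seminorm of $v_k-\ell_k$.

> **Algorithm 2: Problem (1) or (2)**
> 1. Start from a point $\bar y$ that is feasible for the targets $\tilde\gamma_k$.
> 2. Subject to $y\in\mathcal C$, (7) with targets $\tilde\gamma_k$, and $d_k\le1/4$ for all $k$, minimize
> $$G(y)=\frac K\varepsilon\Big(\frac{P(y)}{P(\bar y)}-1\Big)+\sum_k\big(8d_k^2-2{\rm Re}\,a_k\big).$$
> 3. If $\Phi(\bar y)-\Phi(y)<\varepsilon^2$, output $y$. Otherwise set $\bar y=y$ and return to step 2.

**Theorem 4.1.**

1. Let $p=\min_k\tilde\gamma_kn_k/\|\hat h_k\|^2$. Algorithm 2 stops after at most $1+K\varepsilon^{-3}\ln(P_0/p)$ SDPs. Its output is feasible for the targets $\tilde\gamma_k$ and has power at most $P^\star/(1-3\varepsilon)$.
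2. For problem (2), no starting point is needed. Given a power budget $P_b>0$, let $\Gamma=\max_k\max\{1,\gamma_k,P_b\|\hat h_k\|^2/(\gamma_kn_k)\}$. With $O(K\varepsilon^{-3}\ln(K\Gamma/\varepsilon))$ SDPs, one can either establish that $P^\star>P_b$, or find beamformers with power at most $\min\{P^\star,P_b\}$ and worst-case SINRs at least $(1-19\varepsilon)\gamma_k$.

*Proof:* See Appendix E.

As in [2], beamformers feasible for (2) become feasible for (1) on setting $\rho_k=1/2$ and scaling up. Part 2, run with a smaller $\varepsilon$, can therefore also be used to initialize Algorithm 2 for (1).

## V. When Is SDR Tight?

Suppose that every $\mathcal H_k$ is a Euclidean ball. The SDR of (2) is
$$\min_{W_k\succeq0}\ \sum_k{\rm Tr}(W_k)\quad{\rm s.t.}\quad h^H\Big(\frac{W_k}{\gamma_k}-\sum_{j\ne k}W_j\Big)h\ge n_k,\quad\forall h\in\mathcal H_k,\ \forall k.\tag{11}$$
Denote its value by $P_{\rm SDR}$.

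**Proposition 5.1.** Fix $K\ge2$ and the targets $\gamma_k$.

1. If $\sum_k(1+\gamma_k)^{-1}\le1$, then every optimal solution of (11) has ${\rm Rank}(W_k)=1$ for all $k$, whatever the channels, radii and noise powers.
2. Otherwise, there are feasible instances of (2) with $N=K$ for which $P^\star/P_{\rm SDR}$ is arbitrarily large.

*Proof:* See Appendix F.

With a common target $\gamma$, SDR is thus tight on all instances if and only if $\gamma\ge K-1$. Below this threshold its bound can be arbitrarily loose, while Theorems 3.1 and 4.1 still apply.

**Remark 5.1.** Part 2 includes $N=K=2$ with $\gamma_1\gamma_2<1$. The two-antenna tightness result of [7], as summarized in [9], therefore cannot hold without a restriction on the data.

## VI. The Role of the Energy Signal

The model of [2] has no energy signal, which amounts to imposing $S=VV^H$ in (1). It is tractable under perfect CSI, but this does not persist under uncertainty.

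**Proposition 6.1.** With $S=VV^H$ imposed, problem (1) is strongly NP-hard, even if one set $\mathcal H_k$ is a ball and all other channels are known exactly.

*Proof:* See Appendix G.

## VII. Conclusion

Worst-case robust downlink beamforming with ellipsoidal errors has no spurious KKT points. It can be solved globally by a sequence of SDPs, including on instances where SDR fails. The same holds for robust JBPS with a known energy signal.

Of our two iteration bounds, one is logarithmic in the accuracy and the other is logarithmic in the data range. We have not obtained a bound that is logarithmic in both, nor a semidefinite representation of $\mathcal W$.

## Appendix A: Proof of Lemma 3.1

We use the S-lemma [15] in the following form: if $Z$ is Hermitian and $x^HZx\ge0$ on $\mathcal X$, then $Z\succeq tJ$ for some $t\ge0$. It gives
$$ww^H-UU^H-tJ\succeq0\quad\text{for some }t\ge0.$$

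*Case $t=0$.* Here $U=wc^H$ with $\|c\|\le1$. Since a column of $U$ is a nonzero multiple of $e_0$, so is $w$. Hence $Mw$ is a multiple of $\sum_i\lambda_ix_i$, and thus of a point of the convex set $\mathcal X$. Applying (4) to $(w',U')$ at this point gives
$$|\langle U',U\rangle_M|=|c^HU'^HMw|\le|w'^HMw|.$$

*Case $t>0$.* At each $x_i$, the nonnegative numbers $x_i^H(ww^H-UU^H-tJ)x_i$ and $tx_i^HJx_i$ sum to zero. Therefore $(ww^H-UU^H-tJ)x_i=0$ and $x_i^HJx_i=0$. Let $X$ have columns $\sqrt{\lambda_i}x_i$, and let $\Omega=X^HJX$. Then
$$X^H(ww^H-UU^H)X=t\Omega,\qquad{\rm Tr}\,\Omega=0.$$

Fix $\theta\in(0,1)$. The form $w'w'^H-\theta^2U'U'^H$ is strictly positive on the compact set $\mathcal X$, and remains so after subtracting a small positive multiple of $J$. The S-lemma thus gives $t'>0$ and a matrix $C$ with
$$w'w'^H-\theta^2U'U'^H-t'J=CC^H.$$
Define
$$a=\sqrt{t'/t}\,X^Hw,\quad A=\sqrt{t'/t}\,X^H[U,0],\quad b=X^Hw',\quad B=X^H[\theta U',C].$$
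Then $aa^H-AA^H=t'\Omega=bb^H-BB^H$. Taking traces and rearranging,
$$\|A\|=\|a\|,\qquad\|B\|=\|b\|,\qquad AA^H-BB^H=aa^H-bb^H.\tag{12}$$

Put $m=\|a\|^2+\|b\|^2$. Computing the eigenvalues of a matrix of rank at most two gives
$$\|aa^H-bb^H\|_1^2=m^2-4|b^Ha|^2.$$
Next, multiply $B$ by a phase so that ${\rm Tr}(B^HA)\ge0$. Since $AA^H-BB^H$ is the Hermitian part of $(A+B)(A-B)^H$,
$$\|AA^H-BB^H\|_1^2\le\|A+B\|^2\|A-B\|^2=m^2-4|{\rm Tr}(B^HA)|^2.$$
This is the Fuchs–van de Graaf inequality. By (12), the two left-hand sides agree, so $|{\rm Tr}(B^HA)|\le|b^Ha|$. That is, $\theta|\langle U',U\rangle_M|\le|\langle w',w\rangle_M|$. Let $\theta\to1$. ∎

## Appendix B: Proof of Lemma 3.2

Apply (A2) to $\bar y$ and take $s_k=2$. This point satisfies (7) strictly, so Slater's condition holds. The constraints are convex, are indexed by a compact set, and are jointly continuous together with their gradients. Under these conditions, a minimizer satisfies the first-order condition with finitely many multipliers on tight constraints [16].

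Write the multipliers as $s_k\lambda_{ki}$, and put $M_k=\sum_i\lambda_{ki}x_{ki}x_{ki}^H$. Stationarity in $s_k$ gives $\|U_k\|_{M_k}^2=s_k^2\|l_k\|_{M_k}^2$. Summing the tight constraints with weights $\lambda_{ki}$ then gives (10).

The derivative of the $k$-th Lagrangian term toward $y'$ is
$$2{\rm Re}\big(\langle U_k'-U_k,U_k\rangle_{M_k}-s_k\langle w_k'-w_k,l_k\rangle_{M_k}\big).$$
Its unprimed terms cancel by (10), which proves (9).

Finally, by (8), the pair $(w_k,[U_k,w_k-s_kl_k])$ is admissible and tight at each $x_{ki}$. Apply Lemma 3.1 to this pair and $(w',[U',0])$. ∎

## Appendix C: Proof of Theorem 3.1

*Part 1.* Let $y$ be a KKT point and $y'$ any feasible point. Rotate each $v_k'$ so that $\langle w_k',w_k\rangle_{M_k}\ge0$. This changes neither feasibility nor $F(y')$. By Lemma 3.1, applied to the rotated point, every summand in (5) is nonnegative. Convexity of $F$ gives
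$$F(y')-F(y)\ge\nabla F(y)\cdot(y'-y)\ge0.\tag{13}$$

*Part 2.* Let $\bar y$ be a local minimum. Then $(\bar y,\mathbf 1)$ is a local minimum of $F$ under the convex restriction (7) built at $\bar y$, and hence a global minimum under that restriction. Apply Lemma 3.2. Since $w_k=l_k$ and $s_k=1$, the tight points of (7) are those of (4), and (9) is (5).

*Part 3.* More generally, replace the objective of (2) by $F(V)=\sum_kv_k^HB_kv_k$ with $B_k\succ0$. A minimizer $V^\circ$ exists and is a KKT point by part 2. By the second inequality in (13), every feasible $V'$ satisfies, after suitable rotations,
$$F(V')-F(V^\circ)\ge\sum_k\|v_k'-v_k^\circ\|_{B_k}^2.\tag{14}$$
This proves uniqueness.

*Part 4.* The set $\mathcal W$ is closed, because bounded $W_k$ force bounded $v_k$. Let $\overline{\mathcal W}$ be its closed convex hull.

Fix $B_k\succ0$. Put $W_k^\circ=v_k^\circ v_k^{\circ H}$ and $g(W)=\sum_k{\rm Tr}\big(B_k(W_k-W_k^\circ)\big)$. If $W\in\mathcal W$ with $W_k\succeq v_k'v_k'^H$, then $g(W)$ is the left side of (14) plus $\sum_k{\rm Tr}\big(B_k(W_k-v_k'v_k'^H)\big)$. Hence there is a constant $C$ such that, on $\mathcal W$,
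$$g(W)\ge0,\qquad\|W-W^\circ\|\le C\big(g(W)+\sqrt{g(W)}\big).$$
The right-hand side is concave, so both inequalities extend to $\overline{\mathcal W}$. Thus every linear function with positive definite coefficients has a unique minimizer over $\overline{\mathcal W}$, and this minimizer lies in $\mathcal W$.

Now take $W\in\overline{\mathcal W}$ and $c>0$. Let $X$ minimize the coercive function $\sum_k{\rm Tr}\exp(c(X_k-W_k))$ over $\overline{\mathcal W}$. Its gradient at $X$ is positive definite in each block, and $X$ minimizes the corresponding linear function. Hence $X\in\mathcal W$.

The minimum is at most $NK$, the value at $W$. So $X_k\preceq W_k+c^{-1}\ln(NK)I$, and therefore $(W_k+c^{-1}\ln(NK)I)_k\in\mathcal W$. Letting $c\to\infty$ gives $W\in\mathcal W$. ∎

## Appendix D: Proof of Proposition 4.1

Let $L$ and $V$ be consecutive iterates, and put $\Delta=\|V-L\|$. Since $V$ is the point of least norm in a convex set containing $L$,
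$$\|L\|^2-\|V\|^2\ge\Delta^2.\tag{15}$$

Apply Lemma 3.2. Both sides of (9) are affine in the unconstrained variable $V'$ and vanish at $V'=V$, so (9) is an equality. At $V'=0$ it gives $\sum_kn_k\sum_i\lambda_{ki}=\|V\|^2\le P_0$. Consequently,
$$\|T_kv\|_{M_k}^2/\gamma_k\le\kappa\|v\|^2\qquad\text{for all }v.$$

Let $r_k=w_k-s_kl_k$. By (10), ${\rm Re}\langle l_k,r_k\rangle_{M_k}=0$. Hence ${\rm Re}\langle w_k,r_k\rangle_{M_k}=\|r_k\|^2_{M_k}$ and $\|r_k\|_{M_k}\le\|w_k-l_k\|_{M_k}$.

Rotate an optimal $V^\star$ so that $\langle w_k^\star,w_k\rangle_{M_k}\ge0$ for all $k$. Then (9) and (6) give
$${\rm Re}\,{\rm Tr}\big((V^\star-V)^HV\big)\ge-\sum_k{\rm Re}\langle w_k^\star,r_k\rangle_{M_k}\ge-\kappa\|V^\star-V\|\Delta-\kappa\Delta^2.$$
It follows that
$$P^\star-\|V\|^2\ge\|V^\star-V\|^2-2\kappa\|V^\star-V\|\Delta-2\kappa\Delta^2\ge-(\kappa^2+2\kappa)\Delta^2.$$
With (15), this gives $P_{i+1}-P^\star\le(\kappa^2+2\kappa)(P_i-P_{i+1})$, which rearranges to the stated rate. ∎

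## Appendix E: Proof of Theorem 4.1

Here $w_k$ and $l_k$ are defined with the targets $\tilde\gamma_k$. We omit the index $k$ when treating a single user.

*Coordinates.* A beamformer $v$ that meets its target satisfies
$$|\hat h^Hv|-\|E^Hv\|=\min_{h\in\mathcal H}|h^Hv|\ge\sqrt{\tilde\gamma n}.$$
Hence $q(v)\ge\tilde\gamma n>0$. Since $D=T^HJT$, we can complete $T\ell/\sqrt{q(\ell)}$, as first column, to a matrix $\Theta$ with $\Theta^HJ\Theta=\Theta J\Theta^H=J$.

Put $\pi(v)=\Theta^{-1}Tv/\sqrt{q(\ell)}$. Then $\pi(\ell)=e_0$ and $\pi(v)^HJ\pi(v')=v^HDv'/q(\ell)$. Therefore
$$\xi:=\pi(v)-e_0=(a,b^T)^T\quad\text{for some }b,\qquad d=\|\xi\|.$$
For $x\in\mathcal X$ we have $x^H\Theta J\Theta^Hx\ge0$. Thus $\Theta^Hx$ is a nonzero multiple of some $(1,z^T)^T$ with $\|z\|\le1$, and
$$x^HTv=(x^HT\ell)\,(1,z^H)\,\pi(v)\qquad\text{for all }v.\tag{16}$$

*Number of steps.* Every iterate satisfies $\tilde\gamma_kn_k\le q_k(v_k)\le\|\hat h_k\|^2P$, and hence $P\ge p$. The total decrease of $\Phi$ is thus at most
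$$\frac K\varepsilon\ln\frac{P_0}P+K\ln\frac Pp\le\frac K\varepsilon\ln\frac{P_0}p.$$
Every step except the last decreases $\Phi$ by at least $\varepsilon^2$, which gives the count.

*The last step is short.* We have $q(v)/q(\ell)=1+\tau$, where $\tau=2{\rm Re}\,a+|a|^2-\|b\|^2$ and $|\tau|\le9d/4\le9/16$. On this range,
$$\ln(1+\tau)\ge\tau-\tau^2\ge2{\rm Re}\,a-7d^2.$$
Using also $\ln u\le u-1$, we obtain
$$\Phi(y)-\Phi(\bar y)\le G(y)-\sum_kd_k^2,\qquad G(y)\le G(\bar y)=0.$$
At the last step, therefore, $\sum_kd_k^2<\varepsilon^2$ and $G(y)>-\varepsilon^2$. Write $P=P(y)$ and $\bar P=P(\bar y)$. Then $(K/\varepsilon)(1-P/\bar P)\le9\varepsilon^2+2K\varepsilon$, so
$$P\ge(1-3\varepsilon^2)\bar P.\tag{17}$$
The constraints $d_k\le1/4$ are inactive. By convexity they may be dropped, and Lemma 3.2 applies.

*Comparison with the optimum.* Let $y^\star$ be optimal for the original targets. (If no feasible point exists, there is nothing to prove.) Define
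$$A_k=s_k\langle w_k^\star,l_k\rangle_{M_k}+\pi_k(v_k^\star)^H(e_0-8\xi_k).$$
We claim that
$$|A_k|\ge(1-6\varepsilon)\,|\langle w_k^\star,w_k\rangle_{M_k}|.\tag{18}$$

This is trivial if $M=0$, so let $\Lambda=\|l\|_M^2>0$. Since $q(v^\star)>0$ and (18) is homogeneous in $v^\star$, we may assume that $\pi(v^\star)=(1,c^T)^T$ with $\|c\|<1$.

Give the vector $z_i$ associated with $x_i$ in (16) the probability $\lambda_i|x_i^Hl|^2/\Lambda$. Let $m$ and $\Sigma$ be the mean and covariance of this distribution, and put $\alpha=1+c^Hm$. Then
$${\rm Re}\,\alpha>0,\qquad{\rm Tr}\,\Sigma\le1-\|m\|^2\le2(1-\|m\|)\le2|\alpha|.$$
By (16) and (10),
$$\langle w^\star,l\rangle_M=\Lambda\alpha,\qquad\langle w^\star,w\rangle_M=\Lambda\big[\alpha(1+a+m^Hb)+c^H\Sigma b\big],\qquad s=1+{\rm Re}(a+m^Hb).$$
Since $\|b\|\le\varepsilon$ and $|a|+\|b\|\le1.5\varepsilon$, we get
$$|\langle w^\star,w\rangle_M|\le(1+3.5\varepsilon)\Lambda|\alpha|,\qquad s\ge1-1.5\varepsilon.$$

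The second term of $A$ is $1-8(a+c^Hb)$, which is within $12\varepsilon$ of $1$. Its angle with $\alpha$ therefore exceeds a right angle by at most $\arcsin(12\varepsilon)$. Consequently,
$$|A|\ge s\Lambda|\alpha|\sqrt{1-144\varepsilon^2}\ge(1-\varepsilon)(1-1.5\varepsilon)\Lambda|\alpha|.$$
As $(1-\varepsilon)(1-1.5\varepsilon)/(1+3.5\varepsilon)\ge1-6\varepsilon$, this proves (18).

Now rotate each $v_k^\star$ so that $A_k\ge0$. The pair $((1-6\varepsilon)w_k^\star,U_k^\star)$ is admissible, so (6) and (18) give $A_k\ge|\langle U_k^\star,U_k\rangle_{M_k}|$. Inserting the gradient of $G$ into (9) and using the convexity of $P(\cdot)$,
$$\frac{K(P^\star-P)}{\varepsilon\bar P}+2\sum_k{\rm Re}\big[(e_0+\xi_k)^H(e_0-8\xi_k)\big]\ge2\sum_k\big(A_k-{\rm Re}\langle U_k^\star,U_k\rangle_{M_k}\big)\ge0.$$
Each real part on the left is at most $1+7\varepsilon$. With (17), we obtain $P-P^\star\le2\varepsilon(1+7\varepsilon)\bar P\le3\varepsilon P$. This proves part 1.

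*Part 2.* Add $K$ fictitious antennas. The $k$-th reaches only user $k$, through a known gain $g_k>0$ with $g_k^2=\varepsilon^2\min\{1,\gamma_k\}n_k/P_b$. The result is an instance of (2) whose optimal value is at most $P^\star$.

Using only the fictitious antennas gives a feasible start with $P_0=\varepsilon^{-2}P_b\sum_k\max\{1,\gamma_k\}$. For this instance, $\ln(P_0/p)=O(\ln(K\Gamma/\varepsilon))$.

Run Algorithm 2 and multiply its output by $\sqrt{1-3\varepsilon}$. The power is now at most $P^\star$, and the SINRs are at least $(1-15\varepsilon)\gamma_k$. If the power exceeds $P_b$, then $P^\star>P_b$.

Otherwise, delete the fictitious antennas. This changes the vector of $K$ amplitudes received by user $k$ by at most $\varepsilon\min\{1,\sqrt{\gamma_k}\}\sqrt{n_k}$ in norm. Its SINR is therefore at least
$$\gamma_k\frac{(\sqrt{1-15\varepsilon}-\varepsilon)^2}{(1+\varepsilon)^2}\ge(1-19\varepsilon)\gamma_k.\qquad∎$$

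## Appendix F: Proof of Proposition 5.1

Put $\beta_k=\gamma_k/(1+\gamma_k)$.

*Part 1.* The hypothesis is $\sum_k\beta_k\ge K-1$. The orthogonal projection onto the span of the $\hat h_k$ maps each ball into itself. Compressing the $W_k$ to this span preserves feasibility, and it lowers the power unless they are already supported there. We may thus assume $N\le K$.

Slater's condition holds by scaling. Hence there are $R_k\succeq0$ such that, with $B=I+\sum_jR_j$, an optimal solution satisfies $(B-R_k/\beta_k)W_k=0$. So $B^{-1/2}R_kB^{-1/2}$ has eigenvalue $\beta_k$ with multiplicity at least ${\rm Rank}(W_k)\ge1$. These matrices sum to $I-B^{-1}\prec I$.

Suppose that ${\rm Rank}(W_1)\ge2$. Then there are a rank-two orthogonal projector $\Pi$ and unit vectors $g_j$ with
$$A=\beta_1\Pi+\sum_{j\ge2}\beta_jg_jg_j^H\prec I,\qquad{\rm Tr}A\ge\beta_1+K-1.$$
This is impossible if $N<K$. If $N=K$, a unit vector $u$ orthogonal to $g_2,\ldots,g_K$ has $u^HAu\le\beta_1$. Then ${\rm Tr}A<\beta_1+K-1$, again a contradiction.

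*Part 2.* Choose a minimal set of users for which the sum of $1-\beta_k$ exceeds $1$, and label it $\{1\}\cup\mathcal I$. Then
$$\beta_1<\sum_{j\in\mathcal I}(1-\beta_j)\le1.\tag{19}$$
Index $\mathbb C^{K-1}$ by $2,\ldots,K$. By (19), there is a unit vector $u$ supported on $\mathcal I$ with $\beta_1|u_j|^2<1-\beta_j$ for all $j\ge2$. Put $\Pi=uu^H$, and let $f_j$ be the columns of $(I-\beta_1\Pi)^{1/2}$. Then $\|f_j\|^2>\beta_j$.

For $0<\tau<1$, let $A_\tau=I-\Pi+\tau\Pi$, and define an instance on $\mathbb C\times\mathbb C^{K-1}$ as follows.

- User $j\ge2$ has the known channel $(0,A_\tau f_j)$ and noise $n_j=\|f_j\|^4/\beta_j-\|f_j\|^2>0$.
- User 1 has the ball with center $(1,0)$ and radius $r=(1+\tau^2)^{-1/2}$, and noise $n_1=(1-r)^2$.

The complex multiples of points of this ball are exactly the $(a,b)$ with $\|b\|\le|a|/\tau$. Problem (2) is feasible: use zero-forcing for the users $j\ge2$ and a large multiple of $(1,0)$ for user 1.

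For the SDR, give user $j\ge2$ the beamformer $(0,A_\tau^{-1}f_j)$, and let
$$W_1={\rm diag}\big(\gamma_1(1+\tau^{-2}),\ \beta_1\tau^{-2}\Pi\big).$$
User $j$ receives total power $\|f_j\|^2$, of which $\|f_j\|^4$ is useful, and so meets its target. Also,
$$W_1/\gamma_1-\sum_{j\ge2}W_j={\rm diag}(1+\tau^{-2},\ \Pi-I).$$
On the ball this form is at least $|a|^2\ge n_1$. Hence $P_{\rm SDR}=O(\tau^{-2})$.

Suppose that, along some sequence $\tau\to0$, feasible beamformers $v_k=(\alpha_k,y_k)$ have power at most $C\tau^{-2}$. Since $h^Hv_1\ne0$ on the ball, $\|y_1\|<\tau|\alpha_1|$. Thus $|h^Hv_1|\le2|\alpha_1|$ for all $h=(1,b)$ with $\|b\|\le1/\tau$. For each $j\ge2$, some such $h$ has $|h^Hv_j|\ge\|y_j\|/\tau$. The constraint of user 1 then gives
$$\|y_j\|\le2\sqrt{C/\gamma_1}.$$

Pass to a convergent subsequence. With $g_j=(I-\Pi)f_j$, the limits satisfy
$$|g_j^Hy_j|^2\ge\beta_j\Big(\sum_{i\in\mathcal I}|g_j^Hy_i|^2+n_j\Big),\qquad j\in\mathcal I.$$
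Project these $y_j$ onto the span of $\{g_j\}_{j\in\mathcal I}$, whose dimension is at most $|\mathcal I|-1$, and put $Y=\sum_{j\in\mathcal I}y_jy_j^H$. Cauchy–Schwarz gives $\beta_j<y_j^HY^\dagger y_j$, where $Y^\dagger$ is the pseudoinverse. Summing,
$$\sum_{j\in\mathcal I}\beta_j<{\rm Rank}(Y)\le|\mathcal I|-1,$$
which contradicts (19). Hence $\tau^2P^\star\to\infty$.

Doubling the powers creates slack in all constraints, so the conclusion persists when the users $j\ge2$ are given sufficiently small positive radii. ∎

## Appendix G: Proof of Proposition 6.1

One robust user forces almost all power into a single beam. The harvesting constraints then form a multicast problem, of a type known to be NP-hard [17]. We give a direct reduction from 3-SAT with $N-1$ variables and three distinct variables per clause.

Index the antennas by $0,\ldots,N-1$. Let users $1,\ldots,L$ have known channels $h_k$ and thresholds $\theta_k$ as follows:

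- $(e_i,1)$ for each $i\ge0$;
- $(e_i\pm\sqrt{-1}\,e_0,2)$ for each $i\ge1$ and both signs;
- $(3e_0\pm e_a\pm e_b\pm e_c,4)$ for each clause on variables $a,b,c$, with the signs of its literals.

Thus $1\le\|h_k\|^2\le12$. Set
$$\nu=\frac1{1000N},\quad P_b=N+\nu,\quad r=\frac1{2N},\quad\gamma_0=\frac{48LP_b}{r^2\nu},\quad\tau^2=\frac1{384L\gamma_0}.$$
For $k\ge1$, take $\zeta_k=1$, $\sigma_k^2=\delta_k^2=\nu$, $Q_k=(1-\nu)\theta_k$ and $\gamma_k=\tau^2/(12P_b+2)$. Add a user 0 whose ball has center $e_0$ and radius $r$, with target $\gamma_0$, $Q_0=0$ and $n_0=1/(8\gamma_0)$. All numerators and denominators in the data are polynomially bounded.

Given a satisfying assignment, let $v_0=(1,\pm1,\ldots,\pm1)^T$ encode it. Take $\rho_0=1$, and $v_k=\tau h_k$, $\rho_k=\nu$ for $k\ge1$. User 0 receives signal power at least $1/4$, and interference plus noise at most $1/(4\gamma_0)$. User $k\ge1$ receives signal power at least $\tau^2$ and interference plus noise at most $12P_b+2$, and $|h_k^Hv_0|^2\ge\theta_k$. The design is therefore feasible, and its power is at most $N+12L\tau^2\le P_b$.

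Conversely, take a feasible design of power at most $P_b$. The constraint of user 0 gives $\gamma_0r^2\|v_k\|^2\le4P_b$ for each $k\ge1$. Hence $\sum_{k\ge1}\|v_k\|^2\le\nu/12$, and the harvesting constraints imply
$$|h_k^Hv_0|^2\ge\theta_k-6\nu,\qquad k\ge1.$$

Write $v_0=(u_0,\ldots,u_{N-1})^T$, rotated so that $u_0\ge0$. The first family of users and the power budget give $1-6\nu\le|u_i|^2\le1+6N\nu$. The second family then gives $2u_0|{\rm Im}\,u_i|\le18N\nu$. So $u_0$ is within $0.02$ of $1$, and each other $u_i$ is within $0.02$ of $+1$ or $-1$.

If these signs violated a clause, the corresponding user would have $|h_k^Hv_0|\le0.12$, a contradiction. The formula is therefore satisfiable. ∎
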